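\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal measure estimates for numerical invariant tori\\ under R\"ussmann non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an analytic symplectic integrator of order $s$ and step size $t$ be applied to an integrable Hamiltonian system. If the frequencies lie in no affine hyperplane and have index of non-degeneracy $\mu_0$, we prove for every small $t$ that the numerical invariant tori miss only a set of measure $O(t^{s/(\mu_0+1)})$. Under R\"ussmann's original, weaker condition, the corresponding bound holds outside a set of step sizes whose measure in $(0,t)$ is at most $e^{-c/t}$. The exponent, the affine hypothesis and the size of the exceptional set are all optimal. We also show that every Diophantine torus is reproduced with error $O(t^s)$, which answers a conjecture of Ding and Shang. For Hamiltonian flows, the same proof gives the optimal measure estimate in R\"ussmann's theorem.
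\end{abstract}

\section{Introduction}

When a symplectic integrator is applied to an integrable Hamiltonian system, its one-step map is a symplectic perturbation of the exact flow. A numerical solution that starts on an invariant torus of this map stays quasi-periodic for all time. Two questions therefore govern the nonlinear stability of the method: how much of the phase space these tori fill, and for which step sizes they exist.

For flows, KAM theory answers the first question under Kolmogorov's condition on the frequency map $\omega$. A perturbation of size $\epsilon$ destroys tori in a set of measure $O(\sqrt\epsilon)$, and this is sharp \cite{Ne,Po,BC1}. Tori persist as soon as the range of $\omega$ lies in no linear hyperplane \cite{Ru,Se,XYQ}. In that setting a Diophantine condition with constant $\gamma$ excludes measure $O(\gamma^{1/\mu})$, where $\mu$ is R\"ussmann's index. Combined with the classical threshold $\epsilon\lesssim\gamma^2$, this can give at best $O(\epsilon^{1/(2\mu)})$.

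The numerical KAM theorem is due to Shang \cite{Sh1,Sh2}, under Kolmogorov's condition; see also \cite[Chapter X]{HLW}. Moan \cite{Mo} proposed an extension to R\"ussmann's condition, in which Sevryuk found a gap (see the account in \cite{DS}). Ding and Shang \cite{DS} assumed that the range of $\omega$ lies in no \emph{affine} hyperplane. Their main theorem gives tori outside a set of measure $O(\gamma^{(1-1/\kappa)/\mu_0})$, where $\mu_0$ is the corresponding index, $\kappa>1$, and $t$ is small enough in terms of $\gamma$. They asked which step sizes are admissible, and conjectured that most individual tori are simulated by the integrator. Shang and Xu \cite{SX} later treated nearly integrable systems under the linear condition. Neither main theorem gives a rate in $t$.

In this paper we determine the rate and the size of the set of inadmissible steps. Under the affine condition the loss of measure is $O(t^{s/(\mu_0+1)})$ for all small $t$. Under the linear condition it is $O(t^{s/(\mu+1)})$ outside an exponentially small set of steps. Examples show that neither statement can be improved. For flows we obtain $O(\epsilon^{1/(\mu+1)})$, which is smaller than $\epsilon^{1/(2\mu)}$ for every $\mu\ge2$.

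The gain comes from comparing each small divisor with its own derivatives. Let $m$ be the index. After a set of measure $O(r)$ is removed, a divisor is at least $r^m$, and it keeps its size on a complex ball of radius comparable to $r$. A Lipschitz bound would only give the radius $r^m$. On the larger ball one can treat perturbations small compared with $r^{m+1}$. This is also exactly the size for which the correction to $\omega$ is small in $C^m$.

The other ingredients are known. We use Arnold's iteration \cite{Ar2}, and we extend the frequencies smoothly in order to estimate measures, as R\"ussmann does \cite{Ru}. We regard the map as the period map of a time-dependent Hamiltonian, as in \cite{KP,Mo}. The step size serves as a parameter, as in \cite{Sh2,SX}.

Section~\ref{s:nd} introduces the non-degeneracy conditions and the lemma on small divisors. Section~\ref{s:main} states the main results, and Section~\ref{s:kam} derives the existence statements from a KAM theorem for small twist maps. Section~\ref{s:ex} contains the examples, and Section~\ref{s:disc} a discussion.

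\section{R\"ussmann non-degeneracy}\label{s:nd}

We write $|\cdot|$ for the Euclidean norm, $A+r$ for the complex $r$-neighbourhood of a set $A$, and $T^n=\R^n/2\pi\Z^n$. The set $T^n_w$ is the complex strip $|\operatorname{Im}q|<w$. The letters $c,C$ denote positive constants that may change from line to line.

\begin{definition}
Let $B\subset\R^n$ be open and connected, and let $\omega:B\to\R^n$ be real analytic. We say that $\omega$ satisfies (R) if $\omega(B)$ lies in no linear hyperplane. It satisfies (A) if $\omega(B)$ lies in no affine hyperplane.
\end{definition}

Condition (R) is R\"ussmann's, and (A) is the condition of \cite{DS}. Fix a finite union $\cK\subset B$ of closed balls, and put
\[
\cG_R=\{\ip{\xi}{\omega}:|\xi|=1\},\qquad
\cG_A=\{\ip{\xi}{\omega}+\xi_0:|\xi|=1,\ \xi_0\in\R\}.
\]
Under (R), the \emph{index} $\mu$ is the least integer $m\ge1$ such that
\begin{equation}\label{index}
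\max_{0\le i\le m}|D^ig(p)|>0\qquad\text{for all }p\in\cK
\end{equation}
holds for all $g\in\cG_R$. Under (A), the index $\mu_0$ is defined in the same way with $\cG_A$. Both are finite by analyticity and compactness, and $\mu\le\mu_0$.

Kolmogorov's condition on $\cK$ means $\mu_0=1$, and isoenergetic non-degeneracy implies $\mu=1$. The indices are not bounded in terms of $n$, as $\omega(p)=p^m$ shows. Every compact subset of $B$ lies in a finite union of balls with the same indices, so the form of $\cK$ is no restriction.

\begin{definition}
Given $m\ge1$ and $r>0$, a function $g$ is \emph{$r$-regular at $p$} if
\[
|g(p)|\ge r^m\qquad\text{and}\qquad |g(p)|\ge r^i|D^ig(p)|\quad(1\le i<m).
\]
\end{definition}

The first inequality is the usual one, and its cost in measure is known from \cite{Py} and \cite[Theorem 17.1]{Ru}. The next lemma says that the other inequalities cost no more.

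\begin{lemma}\label{l:reg}
Let $O$ be a bounded open neighbourhood of $\cK$, and let $\cG\subset C^m(\overline O)$ be a compact family of real functions satisfying \eqref{index}. There are $\beta,C>0$ such that, for every $g$ within $C^m$-distance $\beta$ of $\cG$ and every $0<r\le1$,
\[
\meas\{p\in\cK: g\text{ is not $r$-regular at }p\}\le Cr .
\]
\end{lemma}

The proof is given in the appendix.

\section{Main results}\label{s:main}

Let $D$ be an open subset of $\R^{2n}$ or of $\R^n\times T^n$. We consider the system
\begin{equation}\label{sys}
\dot x=-\partial_yK(x,y),\qquad \dot y=\partial_xK(x,y),\qquad (x,y)\in D .
\end{equation}
We assume that it has real analytic action-angle coordinates $\Psi:B\times T^n\to D$, with $K\circ\Psi=H(p)$ real analytic. Put $\omega=\nabla H$ and $\widetilde D=\Psi(\cK\times T^n)$.

An \emph{integrator of order $s\ge1$} is a family of exact symplectic maps $G^t$, defined near $\widetilde D$ for small $|t|$. It is jointly real analytic in $(t,x,y)$ and differs from the flow of \eqref{sys} by $O(t^{s+1})$. Symplectic Runge--Kutta methods, their partitioned versions, splitting methods and generating function methods are of this type \cite{HLW}.

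A \emph{numerical invariant torus} with frequency $\omega_*$ is the image of an embedding $\varphi\mapsto\Psi(P(\varphi),Q(\varphi))$ of $T^n$, with $|Q(\varphi)-\varphi|\le1$, on which $G^t$ acts by $\varphi\mapsto\varphi+t\omega_*$.

\begin{theorem}\label{t:A}
Assume \textup{(A)}, and let $G^t$ be an integrator of order $s$. There are $t_0,C>0$ with the following property. For every $0<t<t_0$ there exist a compact set $\cK_t\subset\cK$, a $C^\infty$ map $\omega_t:B\to\R^n$ and a $C^\infty$ symplectic diffeomorphism $\Psi_t:B\times T^n\to D$ such that:

\textup{(i)} For $p\in\cK_t$ and $q\in T^n$,
\[
G^t\circ\Psi_t(p,q)=\Psi_t(p,q+t\omega_t(p)).
\]
Each $\Psi_t(\{p\}\times T^n)$, $p\in\cK_t$, is a numerical invariant torus with dense orbits. It is a real analytic Lagrangian graph over the angles.

\textup{(ii)} The union $D_t$ of these tori satisfies
\[
\meas(\widetilde D\setminus D_t)\le C\,t^{s/(\mu_0+1)} .
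\]
\end{theorem}

\begin{theorem}\label{t:R}
Assume only \textup{(R)}. There are $t_0,c>0$ and a set $E\subset(0,t_0)$ with
\begin{equation}\label{E}
\meas\bigl(E\cap(0,t)\bigr)\le e^{-c/t}\qquad(0<t<t_0)
\end{equation}
such that the conclusions of Theorem~\ref{t:A} hold for all $t\in(0,t_0)\setminus E$, with $\mu$ in place of $\mu_0$.
\end{theorem}

The next result concerns individual tori. Under (R), almost every $p_0\in\cK$ satisfies its hypothesis, by Lemma~\ref{l:reg} and the Borel--Cantelli lemma.

\begin{theorem}\label{t:D}
Let $p_0$ be an interior point of $\cK$ with $|\ip{k}{\omega(p_0)}|\ge\gamma|k|^{-\nu}$ for some $\gamma,\nu>0$ and all $k\in\Z^n\setminus\{0\}$. Under \textup{(A)}, for every small $t>0$ there is a numerical invariant torus with
\[
|P(\varphi)-p_0|+|Q(\varphi)-\varphi|+|\omega_*-\omega(p_0)|\le Ct^s\qquad(\varphi\in T^n).
\]
Under \textup{(R)}, the same holds for all small $t$ outside a set satisfying \eqref{E}.
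\end{theorem}

These theorems are optimal in the following sense.

\begin{theorem}\label{t:opt}
\textup{(a)} For all $n,m,s\ge1$ there are a system with $\mu=\mu_0=m$ and an integrator of order $s$ such that, for all small $t$, a subset of $\widetilde D$ of measure at least $ct^{s/(m+1)}$ meets no numerical invariant torus. For $n\ge2$ and $s=2$, the integrator can be the implicit midpoint rule.

\textup{(b)} For every system violating \textup{(A)} and every $s$, there are an integrator of order $s$ and step sizes $t_i\downarrow0$ for which almost every orbit leaves $\widetilde D$.

\textup{(c)} There are a system satisfying \textup{(R)} with $\mu=1$ and a sequence $t_i\downarrow0$ such that, for the symplectic Euler method with any step $t\in[t_i-e^{-C/t_i},t_i]$, almost every orbit leaves $\widetilde D$.

\textup{(d)} There is a system satisfying \textup{(A)} such that, for the implicit midpoint rule and all small $t>0$, no numerical invariant torus in $\widetilde D$ has its frequency in $\omega(B)$.
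\end{theorem}

\begin{remark}
The conjecture of \cite{DS} asks that a large set of tori be simulated for a large set of steps. If simulation means approximation to the order of the method, Theorem~\ref{t:D} proves it for every Diophantine torus and every small step. If it means exact reproduction of the frequency, Theorem~\ref{t:opt}(d) disproves it.
\end{remark}

\begin{remark}
The theorem of \cite{SX} is formulated under (R) for all sufficiently small steps. By Theorem~\ref{t:opt}(c), some steps have to be excluded there. Also, the smallness condition printed in the KAM theorem of \cite[Section 4]{DS}, read literally with $\kappa$ arbitrary, would bound the loss by any power of $t$. The examples of Section~\ref{s:exp} rule this out, so we compare only with the main theorem of that paper.
\end{remark}

\section{KAM theorem for small twist symplectic maps}\label{s:kam}

Fix $0<r_*,w\le1$ such that $H$ is holomorphic and bounded on $\cK+2r_*$, and the real points of this set lie in $B$. Write $t=\tau u$ with $0<\tau\le1$ and $u\in I$. Let $S_t$ be the time-one map of the Hamiltonian
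\begin{equation}\label{ham}
t\bigl(H(p)+f(p,q,u,\theta)\bigr),\qquad 0\le\theta\le1,
\end{equation}
in which $\theta$ is the time. We treat three cases together.
\begin{itemize}
\item Case A: condition (A) holds, $m=\mu_0$ and $I=\{1\}$.
\item Case R: condition (R) holds, $m=\mu$ and $I=[\frac12,1]$.
\item Case F: condition (R) holds, $m=\mu$, $I=\{1\}$, and $f$ does not depend on $\theta$.
\end{itemize}
We assume that $f$ is continuous with $|f|\le\epsilon$ on $(\cK+r_*)\times T^n_w\times(I+\frac14)\times[0,1]$. It is holomorphic in $(p,q,u)$ and real for real arguments. No periodicity in $\theta$ is needed. In Cases A and F we set $u=1$ throughout, and all references to neighbourhoods or derivatives in $u$ are to be omitted.

\begin{theorem}\label{t:kam}
There are $\eta_*,\delta_*,\tau_*,c,C>0$, depending only on $H,\cK,r_*,w$, with the following property. Suppose that $0<\delta\le\delta_*$, that $\tau\le\tau_*$ in Case R, and that
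\[
\eta:=\epsilon/\delta^{m+1}\le\eta_* .
\]
Then there is a set $E_\tau\subset I$, which is empty in Cases A and F and has measure at most $e^{-c/\tau}$ in Case R. For each $u\in I\setminus E_\tau$ there are a compact set $\cK_t\subset\cK$, a map $\omega_t\in C^\infty(B,\R^n)$ and a $C^\infty$ symplectic diffeomorphism $\Phi_t=(P,Q)$ of $B\times T^n$ such that:

\textup{(i)} $S_t\circ\Phi_t(p,q)=\Phi_t(p,q+t\omega_t(p))$ on $\cK_t\times T^n$. For $p\in\cK_t$, the torus $\Phi_t(\{p\}\times T^n)$ is a real analytic Lagrangian graph. For $k\in\Z^n\setminus\{0\}$ we have $\ip{k}{t\omega_t(p)}\notin2\pi\Z$ in Cases A and R, and $\ip{k}{\omega_t(p)}\ne0$ in Case F.

\textup{(ii)} $\Phi_t$ is the identity outside $(\cK+\delta)\times T^n$, and
\[
|P-p|\le C\eta\delta,\qquad |Q-q|\le C\eta,\qquad
|D^i(\omega_t-\omega)|\le C\eta\delta^{m-i}\quad(0\le i\le m).
\]

\textup{(iii)} $\meas(\cK\setminus\cK_t)\le C\delta$, with an additional term $e^{-c/\tau}$ in Case R.

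In Case F, the objects $\cK_t,\omega_t,\Phi_t$ do not depend on $t$.
\end{theorem}

By (ii), $\Phi_t$ preserves the real part of $(\cK+\delta)\times T^n$, and it preserves volume. Since $\cK$ is a finite union of balls, (iii) gives
\begin{equation}\label{phase}
\meas\bigl((\cK\times T^n)\setminus\Phi_t(\cK_t\times T^n)\bigr)\le C\delta ,
\end{equation}
again with an additional term $Ce^{-c/\tau}$ in Case R. Taking $\delta=(\epsilon/\eta_*)^{1/(m+1)}$ in Case F yields the following form of R\"ussmann's theorem.

\begin{corollary}\label{c:flow}
Assume \textup{(R)}, and let $f(p,q)$ be real analytic with $|f|\le\epsilon$ on $(\cK+r_*)\times T^n_w$. For small $\epsilon$, the KAM tori of $H+f$ cover $\cK\times T^n$ up to a set of measure $O(\epsilon^{1/(\mu+1)})$.
\end{corollary}

The first example of Section~\ref{s:exp} shows that this exponent is optimal too.

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:R}]
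Let $Y_t=(\partial_tG^t)\circ(G^t)^{-1}$, and let $\alpha$ be a primitive of the symplectic form. The form $(G^t)^*\alpha-\alpha$ is exact, hence so is its derivative $(G^t)^*(i_{Y_t}d\alpha+d\,i_{Y_t}\alpha)$. Thus $Y_t$ is globally Hamiltonian. It differs from the vector field of $K$ by $O(t^s)$.

In action-angle variables, $Y_t$ therefore has a Hamiltonian $H(p)+t^sH_1(p,q,t)$. Here $H_1$ is real analytic, so it is holomorphic and bounded on a complex neighbourhood of $\cK\times T^n\times\{0\}$. Following the path $\theta\mapsto G^{\theta t}$, we see that $\Psi^{-1}\circ G^t\circ\Psi$ is the time-one map of \eqref{ham} with
\begin{equation}\label{red}
f=(\theta\tau u)^sH_1(p,q,\theta\tau u),\qquad |f|\le\epsilon:=C\tau^s .
\end{equation}
Decrease $\eta_*$ so that (ii) gives $|Q-q|\le1$. Take $\delta=(\epsilon/\eta_*)^{1/(m+1)}$ and $\Psi_t=\Psi\circ\Phi_t$.

Case A with $\tau=t$, together with \eqref{phase}, gives Theorem~\ref{t:A}. For Theorem~\ref{t:R}, use Case R for each small $\tau=2^{-i}$ and put $E=\bigcup_\tau\tau E_\tau$. Then $\meas(E\cap(0,t))\le\sum_{\tau<2t}\tau e^{-c/\tau}$, which gives \eqref{E} with a smaller $c$. The term $e^{-c/\tau}$ in \eqref{phase} is smaller than $\delta$.
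\end{proof}

\begin{remark}
The frequencies can be required to be Diophantine. Assume (A), and let $\nu>(n+1)\mu_0-1$. Apply Lemma~\ref{l:reg} to $(\ip{k}{\omega_t}-2\pi l/t)/|k|$ with $r^{\mu_0}=C\gamma|k|^{-\nu-1}$. For each $k$ only $O(|k|)$ values of $l$ matter. Hence $|e^{i\ip{k}{t\omega_t}}-1|\ge t\gamma|k|^{-\nu}$ for all $k\neq0$, outside a further set of measure $O(\gamma^{1/\mu_0})$. This is the estimate of \cite{DS} with the loss $\kappa$ removed.
\end{remark}

\begin{remark}
Suppose that the integrator is applied to an analytic perturbation $K+\varepsilon K_1$ and depends analytically on $\varepsilon$, as in \cite{SX}. The same reduction gives $\epsilon=C(|\varepsilon|+\tau^s)$. The loss of measure is then $O\bigl((|\varepsilon|+t^s)^{1/(m+1)}\bigr)$, for all small steps under (A), and outside a set satisfying \eqref{E} under (R).
\end{remark}

\subsection{Set-up of the iteration}

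No constant below depends on $j$, $J$, $\delta$ or $\tau$. We use a large number $L$. Until the end of Section~\ref{s:step}, the constants $C$ do not depend on $L$ either. After that $L$ is fixed, and $\eta_*\le e^{-L}$ and $\tau_*$ are chosen small. We take $\delta_*=r_*$.

Put $M=1+\sup_{\cK+r_*}|\omega|$, $\kappa=1/(4m+8)$ and $L_j=L(3/2)^j$. Let $J\ge0$ be the largest integer with $240M\tau L_J<w$. If there is none, or in Case F, put $J=0$. Define
\begin{gather*}
\sigma_j=\frac{w}{24}\Bigl(\frac1{(1+j)^2}+\frac1{(1+|j-J|)^2}\Bigr),\qquad
w_0=w,\quad w_{j+1}=w_j-3\sigma_j,\qquad N_j=\frac{2L_j}{\sigma_j},\\
\lambda_0=1,\qquad \lambda_{j+1}=\lambda_j\exp(-\kappa L_{\min(j,J)}),\\
r_j=\delta\lambda_j,\qquad \rho_j=\tfrac14\lambda_j^m,\qquad
\eta_j=\eta e^{L-L_j},\qquad \epsilon_j=\eta_jr_j^{m+1}.
\end{gather*}
Then $w_j>w/2$ and $\eta_j\le e^{-L_j}$. For large $L$ we also have $N_j\le L_j^2$ and $\sum_j\eta_j\le2\eta$.

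The second term in $\sigma_j$ ensures that $N_j\le240L_J/w$ for $j\le J$, because $(2/3)^d(1+d)^2\le5$ for integers $d\ge0$. Hence, in Cases A and R with $\tau\le\tau_*$,
\begin{equation}\label{J}
L_J\ge c/\tau,\qquad M\tau N_j<1\quad(j\le J).
\end{equation}
If $i\le J$ and $j>i$, then $\lambda_j\le e^{-\kappa L_i(j-i)}$ and $N_j\le L_i^2(3/2)^{2(j-i)}$. For large $L$ this gives
\begin{equation}\label{sum}
\sum_{j>i}N_j^{n+1}\lambda_j^{1/m}\le e^{-\kappa L_i/(2m)}\qquad(0\le i\le J).
\end{equation}

For $X\subset\cK\times I$, let $X(a,b)$ be the union of the complex sets $\{|p-p'|<a,\ |u-u'|<b\}$ over $(p',u')\in X$. We construct compact sets $\cK\times I=X_0\supset X_1\supset\cdots$ and Hamiltonians $t(H_j+f_j)$, starting from $H_0=H$ and $f_0=f$. With $U_j=X_j(r_j,\rho_j)$, the inductive hypothesis is that $f_j$ has the same regularity as $f$, and that
\begin{equation}\label{ind}
|f_j|\le\epsilon_j\ \text{ on }U_j\times T^n_{w_j}\times[0,1],\qquad H_j=H+\sum_{i<j}h_i .
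\end{equation}
Here $h_i(p,u)$ is the mean of $f_i$ over $(q,\theta)$.

Let $\omega_j=\partial_pH_j$. For $i<j$ we have $U_j\subset X_i(r_i/4,\rho_i/4)$. Since $|h_i|\le\eta_ir_i^{m+1}$ and $r_i^m/\rho_i=4\delta^m$, Cauchy's estimates give, on $U_j$,
\begin{equation}\label{om}
|D_p^d(\omega_j-\omega)|\le C\eta\delta^{m-d}\quad(0\le d\le m),\qquad
|\partial_u\omega_j|\le C\eta\delta^m .
\end{equation}

Choose smooth cut-off functions $\psi_i(p,u)$ of real variables, equal to $1$ on $X_i(r_i/4,\rho_i/4)$ and supported in $X_i(r_i/2,\rho_i/2)$. We may arrange that $|D_p^a\partial_u^b\psi_i|\le C_{ab}r_i^{-a}\rho_i^{-b}$. The map
\[
\widetilde\omega_j=\partial_p\Bigl(H+\sum_{i<j}\psi_ih_i\Bigr)
\]
is defined on $B\times I$ and satisfies \eqref{om} there. It agrees with $\omega_j$ on $U_j\cap(B\times I)$.

\subsection{The small divisors}

For $0<|k|\le N_j$ and $l\in\Z$ put
\[
g_{jkl}(p,u)=\frac1{|k|}\Bigl(\ip{k}{\omega_j(p,u)}-\frac{2\pi l}{\tau u}\Bigr).
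\]
In Case F only $l=0$ is considered. If $|l|>M\tau|k|$, then $|g_{jkl}|\ge1$ on $U_j$. We call the other pairs $(k,l)$ \emph{active}; there are at most $CN_j^{n+1}$ of them. Let $X_{j+1}$ consist of those $(p,u)\in X_j$ at which every active pair satisfies the applicable condition:
\begin{itemize}
\item[(D1)] $g_{jkl}(\cdot,u)$ is $r_j$-regular at $p$, if $l=0$ or we are in Case A;
\item[(D2)] $|g_{jkl}(p,u)|\ge\lambda_j$, if $l\ne0$ and we are in Case R.
\end{itemize}

\begin{lemma}\label{l:div}
If $L$ is large, all the functions $g_{jkl}$ satisfy $|g_{jkl}|\ge r_j^m/2$ on $V_j=X_{j+1}(3r_{j+1},\rho_{j+1})$.
\end{lemma}

\begin{proof}
It suffices to consider $g=g_{jkl}$ for an active pair. Let $(p',u')\in X_{j+1}$, $|p-p'|<3r_{j+1}$ and $|u-u'|<\rho_{j+1}$. Note that $\lambda_{j+1}/\lambda_j\le e^{-\kappa L}$.

Suppose that (D1) applies. By \eqref{om}, $D_p^mg$ is bounded on $U_j$. Taylor's formula and regularity give
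\[
|g(p,u')-g(p',u')|\le C\sum_{1\le i<m}|D_p^ig(p',u')|\,r_{j+1}^i+Cr_{j+1}^m
\le Ce^{-\kappa L}|g(p',u')| .
\]
In Case R we have $l=0$, so \eqref{om} also gives
\[
|g(p,u)-g(p,u')|\le C\delta^m\rho_{j+1}\le Cr_{j+1}^m\le Ce^{-\kappa L}|g(p',u')| .
\]
Hence $|g(p,u)|\ge\frac12|g(p',u')|\ge\frac12r_j^m$.

Suppose that (D2) applies. The first derivatives of $g$ are bounded on $U_j$, so
\[
|g(p,u)-g(p',u')|\le C(r_{j+1}+\rho_{j+1})\le Ce^{-\kappa L}\lambda_j .
\]
Thus $|g(p,u)|\ge\lambda_j/2\ge r_j^m/2$.
\end{proof}

\subsection{The KAM step}\label{s:step}

Write $f_j=\sum_kf_{j,k}e^{i\ip{k}{q}}$. Let $\bar f_j$ be the part of this sum with $|k|\le N_j$, and put $F=\bar f_j-h_j$. Since $|f_{j,k}|\le\epsilon_je^{-|k|w_j}$, on the strip $T^n_{w_j-\sigma_j}$ we have
\begin{equation}\label{tail}
|F|\le C\sigma_j^{-n}\epsilon_j,\qquad |f_j-\bar f_j|\le C\sigma_j^{-n}e^{-L_j}\epsilon_j .
\end{equation}

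We solve the homological equation
\begin{equation}\label{hom}
t^{-1}\partial_\theta\chi_j+\ip{\omega_j}{\partial_q\chi_j}=F,\qquad
\chi_j|_{\theta=0}=\chi_j|_{\theta=1}.
\end{equation}
Extend $f_{j,k}$ periodically from $\theta\in[0,1)$, and put $z=t\ip{k}{\omega_j}$. A solution has the Fourier coefficients
\[
\chi_{j,0}(\theta)=t\int_0^\theta(f_{j,0}(a)-h_j)\,da,\qquad
\chi_{j,k}(\theta)=\frac{t}{e^{iz}-1}\int_0^1e^{iza}f_{j,k}(\theta+a)\,da\quad(0<|k|\le N_j).
\]
They are $C^1$ on $[0,1]$. In Case F we take $\chi_{j,0}=0$ and $\chi_{j,k}=f_{j,k}/(i\ip{k}{\omega_j})$, which involve neither $\theta$ nor $t$.

For every complex $z\notin2\pi\Z$,
\[
\frac1{|e^{iz}-1|}\int_0^1|e^{iza}|\,da\le\frac{C}{\operatorname{dist}(z,2\pi\Z)} .
\]
For $|\operatorname{Im}z|\le1$ this follows from periodicity. For $|\operatorname{Im}z|\ge1$ the left side is at most $1/|\operatorname{Im}z|$. Lemma~\ref{l:div} now gives, in all three cases,
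\begin{equation}\label{chi}
|\chi_j|\le C\sigma_j^{-n}\epsilon_jr_j^{-m}=C\sigma_j^{-n}\eta_jr_j
\qquad\text{on }V_j\times T^n_{w_j-\sigma_j}.
\end{equation}

On $W_j=X_{j+1}(2r_{j+1},\rho_{j+1})\times T^n_{w_j-2\sigma_j}$, Cauchy's estimates yield
\begin{equation}\label{zeta}
|\partial_q\chi_j|\le\zeta_jr_{j+1},\qquad |\partial_p\chi_j|\le\zeta_j\sigma_j,\qquad
\zeta_j:=C\sigma_j^{-n-1}\eta_je^{\kappa L_j}.
\end{equation}
For large $L$ we have $\zeta_j<1$. So, for fixed $u$ and $\theta$, the flow $\phi_j^a$ of $\chi_j$ maps $U_{j+1}\times T^n_{w_{j+1}}$ into $W_j$ for $0\le a\le1$.

The $\theta$-dependent change of variables $\phi_j^1$ turns $t(H_j+f_j)$ into
\[
t(H_j+f_j)\circ\phi_j^1-\int_0^1(\partial_\theta\chi_j)\circ\phi_j^a\,da .
\]
We have $H_j\circ\phi_j^1=H_j-\int_0^1\ip{\omega_j}{\partial_q\chi_j}\circ\phi_j^a\,da$. By \eqref{hom}, the new Hamiltonian is therefore $t(H_{j+1}+f_{j+1})$, where
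\[
f_{j+1}=(f_j-\bar f_j)+(f_j\circ\phi_j^1-f_j)-\int_0^1(F\circ\phi_j^a-F)\,da .
\]
By \eqref{tail}, \eqref{zeta} and Cauchy's estimates, the Poisson brackets of $f_j$ and of $F$ with $\chi_j$ are at most $C\sigma_j^{-n}\epsilon_j\zeta_j$ on $W_j$. Consequently
\[
|f_{j+1}|\le C\sigma_j^{-2n-1}e^{-(1-\kappa)L_j}\epsilon_j .
\]
On the other hand, $\epsilon_{j+1}\ge e^{-L_j/2-(m+1)\kappa L_j}\epsilon_j$ and $(m+2)\kappa=1/4$. Thus
\[
|f_{j+1}|\le C\sigma_j^{-2n-1}e^{-L_j/4}\epsilon_{j+1}\le\epsilon_{j+1}
\]
for all $j$, once $L$ is large. This proves \eqref{ind} for $j+1$. We now fix $L$.

\subsection{The measure estimate}

Let $\widetilde g_{jkl}$ be $g_{jkl}$ with $\widetilde\omega_j$ in place of $\omega_j$. The two functions and their derivatives agree on $X_j$.

Consider first (D1), with $u$ fixed. By \eqref{om}, $\widetilde g_{jkl}(\cdot,u)$ lies within $C^m$-distance $C\eta$ of a compact family satisfying \eqref{index}. This family is $\cG_R$ in Cases R and F. In Case A it is the part of $\cG_A$ with $|\xi_0|\le2\pi M$. By Lemma~\ref{l:reg}, condition (D1) removes a set of $p$ of measure at most $C\delta N_j^{n+1}\lambda_j$ at step $j$. By \eqref{sum}, the total removed by (D1) is at most $C\delta$. Moreover, for $0\le i\le J$,
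\begin{equation}\label{late}
\meas\{p:\ (p,u)\text{ is removed by (D1) at some step }j>i\}\le Ce^{-\kappa L_i/(2m)} .
\end{equation}
This proves (iii) in Cases A and F, where we put $\cK_t=\{p:(p,u)\in\bigcap_jX_j\}$.

In Case R we use the same definition of $\cK_t$. By \eqref{J}, condition (D2) occurs only for $j>J$. Write
\[
\widetilde g_{jkl}=\ip{k/|k|}{\widetilde\omega_j}-b/u,\qquad b=2\pi l/(\tau|k|),
\]
and let $\beta$ be the constant of Lemma~\ref{l:reg} for $\cG_R$.

If $|b|\le\beta/4$, then $\widetilde g_{jkl}(\cdot,u)$ is within $\beta$ of $\cG_R$ for each $u\in I$. Lemma~\ref{l:reg} with $r=\lambda_j^{1/m}$ bounds the measure of $\{|\widetilde g_{jkl}|<\lambda_j\}\subset\cK\times I$ by $C\lambda_j^{1/m}$.

If $|b|>\beta/4$, then \eqref{om} gives $|\partial_u\widetilde g_{jkl}|\ge\beta/8$ on $\cK\times I$. The same set then has measure at most $C\lambda_j$.

By \eqref{sum} and \eqref{J}, the set $Z\subset\cK\times I$ removed by (D2) therefore satisfies
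\[
\meas Z\le Ce^{-\kappa L_J/(2m)}\le e^{-2c/\tau}.
\]
Let $E_\tau$ be the set of $u$ for which $\{p:(p,u)\in Z\}$ has measure greater than $e^{-c/\tau}$. Then $\meas E_\tau\le e^{-c/\tau}$, and (iii) holds for $u\notin E_\tau$.

\subsection{Convergence}

Fix $u$. For $j>J$ the radii $r_j$ decrease geometrically, while $\eta_j$ and $\zeta_j$ decrease doubly exponentially. Hence $\widetilde\omega_j(\cdot,u)$ converges in $C^\infty$. Its limit $\omega_t$ satisfies the bounds in (ii).

On $\cK_t$ we have $|\omega_t-\omega_j|\le C\eta_jr_j^m$. Since $N_j\to\infty$, Lemma~\ref{l:div} gives the non-resonance statement in (i).

Multiply $\chi_j|_{\theta=0}$ by a cut-off in $p$ at scale $r_{j+1}$, equal to $1$ on the real part of $\cK_t+2r_{j+1}$ and supported in $\cK_t+\frac52r_{j+1}$. By \eqref{chi}, the product satisfies \eqref{zeta} up to a constant, and its $C^d$ norm is at most $C_d\zeta_jr_{j+1}^{-d}$. These norms are summable in $j$ for every $d$.

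Let $\widetilde\phi_j$ be the time-one map of this product. The compositions $\Phi^j=\widetilde\phi_0\circ\cdots\circ\widetilde\phi_{j-1}$ and their inverses then converge in $C^\infty$. The limit $\Phi_t$ is a symplectic diffeomorphism. It satisfies (ii), because $\sum_j\zeta_j\le C\eta$.

On the real $r_j$-neighbourhood of $\cK_t\times T^n$, the map $\Phi^j$ equals the composition of the analytic maps $\phi_i^1|_{\theta=0}$, $i<j$. Let $S^{(j)}$ be the time-one map of $t(H_j+f_j)$. A trajectory of this Hamiltonian starting on $\cK_t\times T^n$ satisfies
\[
|\dot p|\le C\epsilon_j\le r_j/2,\qquad |\dot q-t\omega_j(p(0),u)|\le C\epsilon_j/r_j ,
\]
so it stays in that neighbourhood. Since each $\chi_i$ takes the same value at $\theta=0$ and $\theta=1$, we obtain
\[
S_t\circ\Phi^j=\Phi^j\circ S^{(j)}\qquad\text{on }\cK_t\times T^n .
\]
Letting $j\to\infty$ gives the conjugacy in (i).

Finally, let $p\in\cK_t$. The maps $\Phi^j(p,\cdot)$ are holomorphic on $T^n_{w/2}$, and they obey the first two bounds of (ii) there by \eqref{zeta}. By Montel's theorem the same is true of $\Phi_t(p,\cdot)$. Hence $|\partial_qQ-\mathrm{Id}|\le C\eta<1$, and the torus is a real analytic graph. It is Lagrangian because $\Phi_t$ is symplectic. In Case F nothing in the construction depends on $t$. Theorem~\ref{t:kam} is proved. \qed

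\subsection{Proof of Theorem~\ref{t:D}}

The argument is a version of the exponential accumulation of KAM tori near a Diophantine torus \cite{MG}. We apply Theorem~\ref{t:kam} to \eqref{red}, in Case A or R, with a small $\delta$ that does not depend on $\tau$. Then $\eta\le C_\delta\tau^s$. By (ii), it suffices to find a point of $\cK_t$ in the ball $\Delta=\{|p-p_0|\le\tau^s\}$, for small $\tau$ and $u\notin E_\tau$.

Let $a=1/(4\nu+4)$, and let $i$ be the largest index with $L_i\le\tau^{-a}$. For small $\tau$ we have $i\le J$ by \eqref{J}. Let $j\le i$. All active pairs have $l=0$, and $N_j^{-\nu-1}\ge\tau^{1/2}$. For $(p,u)\in X_j$ with $p\in\Delta$, estimate \eqref{om} gives
\[
|g_{jk0}(p,u)|\ge\gamma N_j^{-\nu-1}-C_\delta\tau^s\ge\tfrac12\gamma N_j^{-\nu-1}.
\]
The derivatives of $g_{jk0}$ up to order $m$ are bounded. So (D1) holds as soon as $|g_{jk0}|\ge C\delta\lambda_j$. For $1\le j\le J$ we have $\lambda_j\le e^{-\kappa L_{j-1}}$ and $N_j\le L_j^2$. Thus $\lambda_jN_j^{\nu+1}$ is bounded for $j\le J$, independently of $J$.

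If $\delta$ is small in terms of $\gamma$ and $\nu$, it follows that no point of $\Delta$ is removed at the steps $j\le i$. By \eqref{late} and the definition of $E_\tau$, the later steps remove measure at most $C\exp(-c\tau^{-a})$. This is less than $\meas\Delta$ for small $\tau$. Under (R), the exceptional set is again $\bigcup_\tau\tau E_\tau$. \qed

\section{Examples}\label{s:ex}

In this section we prove the four parts of Theorem~\ref{t:opt}.

\subsection{The exponent}\label{s:exp}

Let
\[
H(p)=\frac{p_1^{m+1}}{m+1}+\frac12\sum_{i\ge2}p_i^2 .
\]
Let $\cK$ be the ball of radius $1/2$ centred at $(0,1,0,\dots,0)$, or at $0$ if $n=1$. Then $\mu=\mu_0=m$. Both examples reduce to the system
\begin{equation}\label{pend}
X'=b\sin q_1,\qquad q_1'=X^m,\qquad b>0 .
\end{equation}

On the level set $X^{m+1}/(m+1)+b\cos q_1=b$ there is a solution for which $q_1$ increases from $0$ to $2\pi$ as time runs over $\R$. No affine function of time stays within distance $2$ of this $q_1$ on all of $\R$: such a function would be constant, and $2\pi>4$. By compactness, the same is true on some bounded time interval. By continuity, there are $T$ and an open set $\mathcal U$ of initial data $(X,q_1)$ for which $q_1$ has distance greater than $2$ from every affine function on $[0,T]$. This persists for nearby values of $b$.

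On a numerical invariant torus, however, the lift of $q_1$ stays within distance $1$ of an affine function of the step number.

\emph{First example.} Let $\Psi$ be the identity, and let $G^t$ be the time-$t$ map of $H+t^s\cos q_1$. Put $\delta=t^{s/(m+1)}$ and $p_1=\delta X$, and multiply time by $\delta^m$. This gives exactly \eqref{pend} with $b=1$, sampled at intervals $t\delta^m\to0$. For small $t$, the points with $(p_1/\delta,q_1)\in\mathcal U$ therefore lie on no numerical invariant torus. Their measure in $\widetilde D$ is at least $c\delta$.

\emph{The implicit midpoint rule.} Let $n\ge2$. Define $\Psi$ by
\begin{align*}
x_1&=p_1+\cos q_1\sin q_2, & y_1&=q_1+\cos q_2,\\
x_2&=p_2+\sin q_1\cos q_2+x_1\sin q_2, & y_2&=q_2,
\end{align*}
and $(x_i,y_i)=(p_i,q_i)$ for $i\ge3$. This map is symplectic, since $\ip{x}{dy}=\ip{p}{dq}+d(\sin q_1\sin q_2)$. Put $K=H\circ\Psi^{-1}$.

Up to $O(t^4)$, a midpoint step is the time-$t$ map of $K+t^2K_2$, where $K_2=-\frac1{24}K''(\dot z,\dot z)$ and $\dot z=(\dot x,\dot y)$ is the vector field of $K$ \cite[Chapter IX]{HLW}. In action-angle variables the step is therefore
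\begin{equation}\label{mid}
\hat p=p-t^3\partial_qK_2(p,q)+O(t^4),\qquad \hat q=q+t\omega(p)+O(t^3).
\end{equation}
Differentiating the constant $K(z)$ twice along the flow gives $24K_2=\ip{\dot y}{\ddot x}-\ip{\dot x}{\ddot y}$. On $p_1=0$ we have $\dot q_1=0$ and $\dot q_2=p_2$, so there
\[
24K_2=p_2^3\cos q_1+p_2\ddot x_2 .
\]
The last term has mean zero in $q_2$.

Put $\delta=t^{2/(m+1)}$ and $p_1=\delta X$. Follow \eqref{mid} for $T/(t\delta^m)$ steps, with $X$ initially bounded and $p_2$ near $1$. The actions change by $O(\delta)$ in total. Up to errors $o(t\delta^m)$, one step changes $X$ by $-t\delta^m\partial_{q_1}K_2|_{p_1=0}$ and $q_1$ by $t\delta^mX^m$.

Group the steps into blocks of length $\lfloor2\pi/(tp_2)\rfloor$. During one block, $X$ and $q_1$ change by $O(\delta^m)$, while $q_2$ goes once round the circle up to $o(1)$. The sum of the increments over a block is thus a Riemann sum for the mean over $q_2$. By Gronwall's inequality, $(X,q_1)$ converges uniformly as $t\to0$ to the solution of \eqref{pend} with $b=p_2^3/24$. As before, a set of measure at least $c\delta$ meets no numerical invariant torus. This proves (a).

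\begin{remark}
The exponent cannot be improved by admitting all invariant tori that have a dense orbit and are homotopic to the unperturbed ones. For odd $m$, consider the first example. The region $X^{m+1}/(m+1)+\cos q_1<1$ consists of librations, and it meets no such torus.

For even $m$ and $n\ge2$, add $p_2^Np_1^m/m$ to $H$, with $N\ge2$, and let $\cK$ be a small ball about $0$. The indices are still $m$. When $\alpha=p_2^N/\delta\in[1,2]$, the first integral
\[
X^{m+1}/(m+1)+\alpha X^m/m+\cos q_1
\]
has a strict local minimum at $(0,\pi)$. The librations around it fill a set of measure at least $c\delta^{1+1/N}$, and $N$ is arbitrary.
\end{remark}

\subsection{Necessity of the affine condition}

This is a counterpart of Sevryuk's observation \cite{Se} that (R) is necessary for flows. We construct the integrator by conjugation, in the spirit of \cite{AK}.

Suppose that $\ip{\xi}{\omega}\equiv\xi_0$ with $|\xi|=1$. Put $b(t)=\xi_0+t^s$. Choose $t_*$ small, so that in particular $b\ne0$ on $(0,t_*]$, and let $t_i=2^{-i}t_*$ for $i\ge1$. Define
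\[
v(t)=\xi+t^{s+1}\sum_{i\ge1}v_i\prod_{j<i}(t-t_j),\qquad v_i\in\R^n,\quad |v_i|\le2^{-i}.
\]
Choose the $v_i$ successively so that $2\pi v(t_i)/(t_ib(t_i))\in\mathbb Q^n$. Then there are $\alpha_i\ne0$ with
\[
k_i:=\alpha_iv(t_i)\in\Z^n\setminus\{0\},\qquad \alpha_it_ib(t_i)\in2\pi\Z .
\]

The linear map $A_tp=p-\ip{\xi}{p}(v-\xi)/\ip{\xi}{v}$ sends $v(t)$ to $\xi$, and $A_t=\mathrm{Id}+O(t^{s+1})$. Put
\[
H^t(p)=H(A_tp)+t^s\ip{\xi}{A_tp},\qquad \Omega_t=\nabla H^t .
\]
Then $\ip{v(t)}{\Omega_t}\equiv b(t)$. By symmetry of the Hessian, $\Omega_t$ is locally constant in the direction $v(t)$.

The functions $e_i(t)=(k_i-\alpha_iv(t))/(t-t_i)$ are holomorphic. Given small numbers $a_i>0$, define $G^t:(p,q)\mapsto(\hat p,\hat q)$ in action-angle variables by
\begin{gather*}
\bar p=p+t^{s+1}\sum_ia_ie_i(t)\cos\ip{k_i}{q},\qquad \hat q=q+t\Omega_t(\bar p),\\
\hat p=p+t^{s+1}\sum_ia_ik_i\,\frac{\cos\ip{k_i}{q}-\cos\ip{k_i}{\hat q}}{t-t_i}.
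\end{gather*}
We have
\begin{equation}\label{res}
\ip{k_i}{\hat q-q}=\alpha_itb(t)+t(t-t_i)\ip{e_i(t)}{\Omega_t(\bar p)},
\end{equation}
and this lies in $2\pi\Z$ at $t=t_i$. So the quotients in $\hat p$ have no poles. By the maximum principle in $|t|\le t_*$, they are bounded by $Ce^{C|k_i|}$ on a fixed complex domain, provided $\bar p-p$ is small there. If the $a_i$ decrease fast enough, $G^t$ is therefore analytic and differs from the exact flow by $O(t^{s+1})$.

For small $t<0$, the function
\[
W(q)=t^{s+1}\sum_ia_i\frac{\sin\ip{k_i}{q}}{t-t_i}
\]
has gradient $O(|t|^s)$, and $p+\nabla W-\bar p$ is parallel to $v(t)$. Hence $G^t$ is the time-$t$ map of $H^t$ conjugated by $(p,q)\mapsto(p+\nabla W,q)$. So $G^t$ is exact symplectic for these $t$, and for all $t$ by analyticity.

Now take $t=t_i$. By \eqref{res}, the angle $\ip{k_i}{q}$ is constant modulo $2\pi$ along orbits. The terms of $\hat p-p$ with index different from $i$ telescope along an orbit, and their sum stays bounded. By \eqref{res} and $e_i(t_i)=-\alpha_iv'(t_i)$, the term of index $i$ equals
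\[
t_i^{s+1}a_i\alpha_ik_i\sin\ip{k_i}{q}\,\bigl(\xi_0+(s+1)t_i^s+O(t_i^{s+1})\bigr).
\]
For large $i$, the last factor has a fixed sign and is bounded away from zero on $\widetilde D$. Thus $p$ drifts linearly until the orbit leaves $\widetilde D$, unless $\sin\ip{k_i}{q}=0$. This proves (b).

\subsection{Intervals of exceptional step sizes}

Here we use the resonance tongues of circle maps \cite{Ar1}. Let $\|\cdot\|$ be the supremum norm on $|\operatorname{Im}y|<1$. For a real analytic periodic function $a$ with $\|a-1\|\le\frac12$, put
\[
K=a(y_1)x_1+\frac12\sum_{i\ge2}x_i^2\qquad\text{on }\R^n\times T^n .
\]
Let $\varpi=2\pi/\int_0^{2\pi}dy/a$. In the variables $q_1=\varpi\int_0^{y_1}dy/a$ and $p_1=a(y_1)x_1/\varpi$, the Hamiltonian is $H=\varpi p_1+\frac12\sum_{i\ge2}p_i^2$. So (R) holds with $\mu=1$.

The symplectic Euler method, implicit in $x$, acts on $y_1$ by the circle map $\phi(y)=y+ta(y)$. Suppose that, for some $N$, the function
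\[
\Gamma(y)=\phi^N(y)-y-2\pi
\]
changes sign. It then has finitely many zeros modulo $2\pi$, and these are the only recurrent points of $\phi$. By Poincar\'e's recurrence theorem, the points whose forward orbit stays in $\widetilde D$ form a null set. It remains to choose $a$ so that such a sign change occurs on the required intervals of $t$.

Suppose that $\|a-1\|<\frac12$, and let $N$ be large. Choose $t=t_N\in[4\pi/(3N),4\pi/N]$ with $\phi^N(0)=2\pi$, and put $z_j=\phi^j(0)$. The gaps $z_{j+1}-z_j$ are at least $2/N$. The trigonometric polynomial
\[
d(y)=\sin y\prod_{j=1}^{N-1}\sin^2\frac{y-z_j}2
\]
satisfies $\|d\|\le e^N$. It vanishes at $0$, and it has double zeros at $z_1,\dots,z_{N-1}$. By Stirling's formula,
\[
d'(0)\ge\prod_{j=1}^{N-1}\Bigl(\frac{2\min(j,N-j)}{\pi N}\Bigr)^2\ge e^{-CN}.
\]

Replace $a$ by $a\pm e^{-2N}d$. The periodic orbit $(z_j)$ is unchanged. In its multiplier $\prod_{j=0}^{N-1}(1+ta'(z_j))$, only the factor with $j=0$ changes. Hence, for one of the two signs, $|\Gamma'(0)|\ge e^{-CN}$.

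Since $\Gamma(0)=0$ and $|\Gamma''|\le C$, the function $\Gamma$ takes values above $e^{-CN}$ and below $-e^{-CN}$. Changing $t$ and $a$ by at most $\zeta$ changes $\Gamma$ by at most $CN\zeta$. So there is an absolute constant $C_1$ such that the sign change survives all changes of $t$ and $a$ of size at most $e^{-C_1N}$.

Start from $a=1$ and repeat this step along a sequence $N_1<N_2<\cdots$. Let the sequence grow so fast that $\sum_ie^{-N_i}<\frac12$ and $\sum_{j>i}e^{-N_j}\le e^{-C_1N_i}$. The limit function $a$ proves (c), with the steps $t_{N_i}$.

\subsection{Frequency drift}

Let $n=3$, $p_i=(x_i^2+y_i^2)/2$, $B=(\frac12,1)^3$ and $H=p_1p_2+p_1^2p_3$. This is a variant of R\"ussmann's example used in \cite{DS}. The frequency map
\[
\omega=(p_2+2p_1p_3,\ p_1,\ p_1^2)
\]
satisfies (A), and $\omega_3=\omega_2^2$ on $B$.

The midpoint rule rotates $(x_i,y_i)$ through the angle $2\arctan(t\omega_i(\bar p)/2)$. Here $\bar p$ is the action at the midpoint, determined by $\bar p_i(1+t^2\omega_i(\bar p)^2/4)=p_i$. The actions are conserved, so every orbit has the frequency
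\[
\omega_{*i}=\omega_i(\bar p)-\tfrac1{12}t^2\omega_i(\bar p)^3+O(t^4).
\]
For small $t$ it follows that
\[
\omega_{*3}-\omega_{*2}^2=\tfrac1{12}t^2\bar p_1^{\,4}(2-\bar p_1^{\,2})+O(t^4)>0 .
\]
Thus $\omega_*\notin\omega(B)$. This proves (d). \qed

\section{Discussion}\label{s:disc}

The affine and linear conditions play different roles. The affine condition is exactly what is needed for every integrator to have a large set of invariant tori at every small step size. The linear condition suffices apart from an exponentially small set of steps, and this set can contain intervals even for the symplectic Euler method. In both cases the loss of measure has the exponent $s/(m+1)$, where $m$ is the relevant index.

The exponent is optimal among all systems of a given index; a particular system or method may do better. We have counted only deformations of the unperturbed tori. Secondary tori, created inside resonances, may fill much of what remains \cite{BC2}.

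One case is left open. If (A) holds and $\mu<\mu_0$, we obtain the exponent $s/(\mu+1)$ for $t\notin E$, but only $s/(\mu_0+1)$ for $t\in E$. We do not know whether the larger exponent holds for these steps too.

\appendix
\section{Proof of Lemma~\ref{l:reg}}

We begin with one variable. Let $\varphi$ be a real function on an interval, with $C^m$ norm at most $A$. Suppose that $|\varphi^{(d)}|\ge\beta_0>0$ on the interval, for some $0\le d\le m$. We claim that, for $0<R\le1$ and all $x$ outside a set of measure $CR$,
\begin{equation}\label{1d}
|\varphi(x)|\ge cR^m,\qquad |\varphi(x)|\ge cR^i|\varphi^{(i)}(x)|\quad(1\le i\le m).
\end{equation}
The constants depend only on $m$, $A$ and $\beta_0$.

By Rolle's theorem, $\varphi,\dots,\varphi^{(d-1)}$ have at most $d(d+1)/2$ zeros in total. Let $x$ be at distance greater than $R$ from these zeros and from the endpoints. For $0\le i\le d$, let $I_i$ be the closed interval with centre $x$ and radius $R_i=2^{i-d}R$. Let $a_i$ and $b_i$ be the minimum and maximum of $|\varphi^{(i)}|$ on $I_i$. Then $a_d\ge\beta_0$ and $b_d/a_d\le A/\beta_0$.

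Let $i<d$. On $I_{i+1}$, the function $\varphi^{(i)}$ is monotone and has no zero. From any point of $I_i$ we can move a distance $R_i$ inside $I_{i+1}$, in the direction in which $|\varphi^{(i)}|$ decreases. Hence
\[
a_i\ge R_ia_{i+1},\qquad b_i\le a_i+2R_ib_{i+1}\le a_i\bigl(1+2b_{i+1}/a_{i+1}\bigr).
\]
By downward induction, $b_i\le Ca_i$ for all $i\le d$. Therefore
\[
|\varphi(x)|\ge a_0\ge cR^ia_i\ge c'R^i|\varphi^{(i)}(x)|\qquad(i\le d).
\]
In particular $|\varphi(x)|\ge c\beta_0R^d$. This gives the remaining inequalities in \eqref{1d}, since $R\le1$ and $|\varphi^{(i)}|\le A$.

Now fix $g_0\in\cG$ and $p_0\in\cK$, and choose $d\le m$ with $D^dg_0(p_0)\ne0$. The unit vectors $v$ with $\partial_v^dg_0(p_0)\ne0$ are dense in the sphere. We can therefore choose finitely many of them, $v_1,\dots,v_N$, such that no nonzero homogeneous polynomial of degree at most $m$ vanishes at all of them. By equivalence of norms, every $C^m$ function $g$ satisfies
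\[
|D^ig(p)|\le C\max_\nu|\partial_{v_\nu}^ig(p)|\qquad(1\le i\le m).
\]

By continuity, there are a ball in $O$ about $p_0$, a $C^m$-neighbourhood of $g_0$ and $\beta_0>0$ such that $|\partial_{v_\nu}^dg|\ge\beta_0$ on the ball, for all $\nu$ and all $g$ in the neighbourhood. Apply \eqref{1d} on every chord parallel to one of the $v_\nu$, and use Fubini's theorem. Outside a subset of the ball of measure $CR$ we obtain
\[
|g|\ge cR^m,\qquad |g|\ge cR^i|D^ig|\quad(1\le i\le m),
\]
where we may assume $c\le1$. For $r\le c$, the choice $R=r/c$ makes $g$ $r$-regular at these points. For $r>c$ the desired bound is trivial.

Finitely many such balls cover $\cK$, so the estimate holds on $\cK$ for all $g$ in a neighbourhood of $g_0$. Finitely many of these neighbourhoods cover $\cG$, and their union contains a $\beta$-neighbourhood of $\cG$. \qed

\end{document}
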